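\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Non-topological Chern--Simons Vortices in the Gudnason Model\\ and in Systems of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the vortex equations of the Gudnason model have non-topological solutions in the plane for every rank, all positive couplings, and every distribution of vortices. This solves a problem posed by Han, Lin, Tarantello, and Yang. We obtain the same conclusion for the relativistic non-Abelian Chern--Simons system of any rank with any competitive positive definite coupling matrix, in particular any Cartan matrix, and with almost every positive definite matrix. The proof uses neither integrability nor quantization of blow-up masses. On a logarithmic scale, solutions converge to piecewise linear maps from trees into a polyhedral cone. The asymptotic data of these maps are isotropic for a symplectic form, and a Sard-type argument then gives the a priori estimate needed for degree theory.
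\end{abstract}

\section{Introduction}

The self-dual Chern--Simons--Higgs theory of Hong, Kim, and Pac \cite{HKP} and Jackiw and Weinberg \cite{JW} describes planar vortices that carry both electric and magnetic charge. In terms of $u=\ln|\phi|^2$, where $\phi$ is the Higgs field, vortices at $p_1,\dots,p_N$ are governed by
\begin{equation}\label{scalar}
\Delta u=\re^u(\re^u-1)+4\pi\sum_{l=1}^N\delta_{p_l}.
\end{equation}
The potential has a broken vacuum and an unbroken one. Accordingly there are topological solutions, with $u\to0$ at infinity, and non-topological solutions, with $u\to-\infty$. The former can be found by minimization. The latter are much harder to find. Spruck and Yang \cite{SY} obtained radial ones, and Chan, Fu, and Lin \cite{CFL} classified these by their flux. Arbitrary vortex points were treated by Chae and Imanuvilov \cite{CI}, who perturbed the Liouville equation, and by Choe, Kim, and Lin \cite{CKL}, who used degree theory.

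Non-Abelian theories \cite{Dunne} lead to systems such as
\begin{equation}\label{Ksys}
\Delta u_a=\lambda\Big(\sum_{b,c=1}^rK_{ab}K_{bc}\re^{u_b+u_c}-\sum_{b=1}^rK_{ab}\re^{u_b}\Big)+4\pi\sum_{l=1}^{N_a}\delta_{p_{a,l}},\qquad a=1,\dots,r.
\end{equation}
Topological solutions were constructed by Yang \cite{Yang} in 1997. The work on non-topological solutions has concentrated on $r=2$. Ao, Lin, and Wei \cite{ALW1,ALW2} treated the Cartan matrices $A_2$, $B_2$, $G_2$, under conditions on the vortices, by perturbing explicit solutions of Toda systems. Radial solutions were studied in \cite{HL,CKL2,CL1,CL2}. Kuo, Lee, and Lin \cite{KLL} constructed further solutions for $A_2$, assuming that \eqref{scalar} has a nondegenerate solution. Arbitrary vortex points have been reached for solutions of mixed type in rank two \cite{CKLL}, and for a skew-symmetric system \cite{GHL}.

Supersymmetric theories \cite{gud1,gud2,LMMS} add a new difficulty. Their coupling matrices depend on a ratio of Chern--Simons levels and are in general not Cartan matrices. The limiting Liouville systems are then not integrable, and their masses vary continuously, as Poliakovsky and Tarantello showed \cite{PoT}. Thus there are no explicit solutions to perturb and no discrete list of blow-up masses. In the Gudnason model there may also be more exponentials than unknowns. Han, Lin, Tarantello, and Yang \cite{HLTY} established topological solutions for this model, and left the existence of non-topological solutions as an open problem.

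In this paper we solve that problem, with no restriction on the rank, the positive couplings, or the vortices. We also solve the corresponding problem for \eqref{Ksys} in every rank, for all competitive positive definite matrices and for almost all positive definite matrices.

As in \cite{CKL}, we collapse the vortex points and reduce a Leray--Schauder degree to a count of radial solutions. The radial solutions that we use consist of a Chern--Simons core surrounded by widely separated rings. On a logarithmic scale they follow a billiard trajectory in a cone. Such approximations of exponential potentials are familiar in other subjects \cite{DHN}, and the bubbling solutions of \cite{CKL2,CL1,CL2} correspond to one or two reflections. Along the homotopy, rings may break into clusters of bubbles, and the trajectory becomes a tree. The main new point is that the bubbles need not be classified. Let $\Phi$ be the flux and $c$ the constant term at infinity. We show that $c\cdot\mathrm{d}\Phi=0$ on every family of trees. Under a generic normalization, only countably many limiting fluxes can therefore occur, and a sphere in flux space that avoids them serves as the boundary for the degree.

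Section 2 recalls the Gudnason equations and puts them in a form that also covers \eqref{Ksys}. Section 3 states the theorems. Section 4 proves a general existence criterion, and Section 5 applies it. Section 6 contains some comments.

\section{The Gudnason model}

The Gudnason model \cite{gud1,gud2} is an $\mathcal N=2$ Chern--Simons--Higgs theory with independent levels for the Abelian and non-Abelian factors of the gauge group. For the groups $U(1)\times SO(2M)$ and $U(1)\times USp(2M)$ and diagonal moduli matrices, its self-dual equations are reduced in \cite{HLTY} to
\begin{align}
\Delta u&=\frac{\alpha^2}{M^2}(\Sigma-2M)\Sigma+\frac{\alpha\beta}{M}\sum_{i=1}^M\big(\re^{u+u_i}-\re^{u-u_i}\big)^2+4\pi\sum_{i=1}^M\sum_{l=1}^{n_i}\delta_{p_{i,l}},\label{G1}\\
\Delta u_j&=\frac{\alpha\beta}{M}(\Sigma-2M)\big(\re^{u+u_j}-\re^{u-u_j}\big)+\beta^2\big(\re^{2u+2u_j}-\re^{2u-2u_j}\big)+4\pi\sum_{l=1}^{n_j}\delta_{p_{j,l}}.\label{G2}
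\end{align}
Here $j=1,\dots,M$, $\Sigma=\sum_i(\re^{u+u_i}+\re^{u-u_i})$, and $\alpha,\beta>0$ are inversely proportional to the two levels. In the unbroken vacuum all the functions $\re^{u\pm u_j}$ vanish.

We use the following general form. Let $w_1,\dots,w_J$ be distinct vectors spanning $\R^r$, called weights, and let $N_1,\dots,N_J$ be nonnegative integers. Assume that there are $\xi,\nu\in\R^r$ with
\begin{equation}\label{affine}
w_a\cdot\xi=1,\qquad w_a\cdot\nu=N_a,\qquad a=1,\dots,J.
\end{equation}
Given points $p_{a,l}\in\R^2$, not necessarily distinct, and $U:\R^2\to\R^r$, put
\[
h_a=\prod_{l=1}^{N_a}|x-p_{a,l}|^2,\qquad \rho_a=h_a\re^{w_a\cdot U},\qquad \rho=\sum_a\rho_a,\qquad \mu=\sum_a\rho_aw_a .
\]
Since $\rho=\xi\cdot\mu$, the quantities $\rho$ and $|\mu|$ are comparable. We study the system
\begin{equation}\label{sys}
-\Delta U=\sum_af_aw_a,\qquad f_a=\rho_a(1-w_a\cdot\mu).
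\end{equation}
An entire solution is called \emph{non-topological} if, for every $a$,
\begin{equation}\label{nontop}
\ln\rho_a=-\omega_a\ln|x|+O(1)\quad\text{as }|x|\to\infty,\qquad\text{with }\omega_a>2 .
\end{equation}

To recover the Gudnason model, let $e_0,\dots,e_M$ be the standard basis of $\R^{M+1}$, put $n=\sum n_i$, and take
\begin{equation}\label{weights}
w_j^\pm=\sqrt{\alpha/M}\,e_0\pm\sqrt\beta\,e_j,\qquad
h_j^\pm=\prod_{i,l}|x-p_{i,l}|^2\prod_l|x-p_{j,l}|^{\pm2},\qquad N_j^\pm=n\pm n_j .
\end{equation}
Condition \eqref{affine} holds with $\xi=\sqrt{M/\alpha}\,e_0$ and $\nu=n\xi+\beta^{-1/2}\sum n_je_j$. The product $\rho_j^+\rho_j^-$ is independent of $j$, so we may define $u,u_j$ by $\re^{u\pm u_j}=2\alpha\rho_j^\pm$. Then
\[
2\alpha\,(w_j^\pm\cdot\mu-1)=\frac\alpha M(\Sigma-2M)\pm\beta\big(\re^{u+u_j}-\re^{u-u_j}\big).
\]
Substitution shows that \eqref{sys} is the system \eqref{G1}--\eqref{G2} written in the variable $2\alpha x$.

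Next suppose that $K=SD$ in \eqref{Ksys}, where $S$ is symmetric positive definite and $D$ is positive diagonal. Choose a basis with $w_a\cdot w_b=S_{ab}$. Then \eqref{affine} is automatic, and with $\rho_a=D_{aa}\re^{u_a}$ the system \eqref{sys} is \eqref{Ksys} written in the variable $\sqrt\lambda\,x$.

\section{Existence theorems}

\begin{theorem}\label{th1}
Let $M\ge1$ and $\alpha,\beta>0$. For any numbers $n_i\ge0$ and any points $p_{i,l}\in\R^2$, the system \eqref{G1}--\eqref{G2} has uncountably many solutions over $\R^2$ such that
\[
u\pm u_j=-\omega_j^\pm\ln|x|+O(1)\quad\text{as }|x|\to\infty,\qquad \omega_j^\pm>2,\qquad j=1,\dots,M .
\]
\end{theorem}

\begin{theorem}\label{th2}
Let $r\ge1$ and $K=SD$, with $S$ symmetric positive definite and $D$ positive diagonal. Assume one of the following.
\begin{enumerate}
\item[(i)] $S_{ab}\le0$ for all $a\neq b$ (the competitive case).
\item[(ii)] $S_{ab}>0$ for all $a,b$.
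\item[(iii)] $S$ lies outside a certain countable union of proper algebraic sets, which depends only on $r$.
\end{enumerate}
Then, for any $\lambda>0$, any numbers $N_a\ge0$, and any points $p_{a,l}$, the system \eqref{Ksys} has uncountably many solutions over $\R^2$ with $u_a=-\omega_a\ln|x|+O(1)$ at infinity and $\omega_a>2$ for all $a$.
\end{theorem}

Case (i) contains the Cartan matrix of every semisimple Lie algebra. Cases (i) and (ii) exhaust all $S$ when $r=2$, and so cover the model of \cite{LMMS} for all positive couplings.

Both theorems follow from one criterion. Define
\[
\cC=\{X\in\R^r: w_a\cdot X\le0\ \text{for all }a\},\qquad
\cF=\{Y: w_1\cdot Y=0,\ w_a\cdot Y<0\ \text{for }a\ne1\},
\]
\[
v_0=2(\xi+\nu),\qquad \sigma_0=4(N_1+1)/|w_1|^2 .
\]
For $Y\in\cF$ and $\sigma>\sigma_0$, let $X^{Y,\sigma}(t)$, $t\ge0$, be the billiard trajectory in $\cC$ that starts at $Y$ with velocity $v_0-\sigma w_1$. It moves in straight lines and is reflected orthogonally in the walls $w_a\cdot X=0$. We call it \emph{regular} if it never meets two walls at once and has finitely many reflections. The \emph{exponent} of a reflection in the wall $a$ at time $t$ is $\gamma=\frac12w_a\cdot X'(t-)>0$. A regular trajectory is \emph{non-resonant} if none of its exponents is an integer.

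\begin{theorem}\label{th3}
Assume \eqref{affine}, $N_1\ge1$, and one of the following.
\begin{enumerate}
\item[(A)] Some trajectory $X^{Y,\sigma}$ is non-resonant.
\item[(B)] The weights form a basis, $w_a\cdot w_b\le0$ for $a\ne b$, and the matrix $(w_a\cdot w_b)$ is irreducible.
\end{enumerate}
Then \eqref{sys} has uncountably many non-topological solutions for every choice of the points $p_{a,l}$.
\end{theorem}

\section{Proof of Theorem \ref{th3}}

Besides the basic facts on stratification and dimension of semialgebraic sets \cite{BCR}, we use four known results.

\begin{enumerate}
\item[(R1)] (\cite[Theorem 2.1]{CFL}.) Consider the radial solution of \eqref{scalar} with all $p_l=0$ and $u=2N\ln|x|+\chi+o(1)$ at the origin. It is entire with $\re^u\in L^1$ precisely when $\chi$ is less than a certain finite threshold. On that half-line, $\frac1{2\pi}\int\re^u(1-\re^u)$ is a continuous increasing bijection onto $(4N+4,\infty)$.
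\item[(R2)] (\cite{PrT}.) If $\gamma>0$ is not an integer, every solution of $\Delta u+\re^u=4\pi(\gamma-1)\delta_0$ in $\R^2$ with $\re^u\in L^1$ has the form $\re^u=8\gamma^2\kappa|x|^{2\gamma-2}(1+\kappa|x|^{2\gamma})^{-2}$, $\kappa>0$. In particular $|x|^2\re^u\le2\gamma^2$.
\item[(R3)] (\cite{Wang,IMV}.) The Leray--Schauder degree of an $S^1$-equivariant compact perturbation of the identity, on a bounded invariant open set, equals the degree of its restriction to the fixed subspace.
\item[(R4)] (\cite{Sinai}.) A billiard trajectory in a simplicial cone has only finitely many reflections.
\end{enumerate}

\subsection{Billiards and weighted trees}

\begin{lemma}\label{regular}
If the weights form a basis and $\sigma>\sigma_0$, then $X^{Y,\sigma}$ is regular for almost every $Y\in\cF$.
\end{lemma}

\begin{proof}
Let $v=v_0-\sigma w_1$, so that $w_1\cdot v<0$. Until it meets two walls at once, the trajectory has the form $A(Y+tv)$, where $A$ is a product of reflections in walls. Such a meeting forces $Y\in E+\R v$, where $E$ is one of countably many subspaces of codimension two. Since $v\notin w_1^\perp$, the space $(E+\R v)\cap w_1^\perp$ is a proper subspace of $w_1^\perp$. Now use (R4).
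\end{proof}

\begin{lemma}\label{elastic}
Let $X$ be a Lipschitz map from a compact interval into $\cC$ with constant speed. Suppose that $X''=-\sum_aw_am_a$ in the interior, where $m_a$ is a finite measure supported in $\{w_a\cdot X=0\}$. Then $X$ is piecewise linear with finitely many corners. It obeys the law of reflection at each interior time at which it lies on exactly one wall.
\end{lemma}

\begin{proof}
Fix $t_0$ in the closed interval. Let $W$ be the orthogonal projection of $X$ onto the span of the weights with $w_a\cdot X(t_0)=0$. Near $t_0$ the map $X-W$ is affine, so $W$ has constant speed $\kappa$. Moreover $W(t_0)=0$ and $W\cdot W''=0$. Hence $(|W|^2)''=2\kappa^2$, and $|W|=\kappa|t-t_0|$. It follows that $W$ is linear on each side of $t_0$. Both claims follow.
\end{proof}

Let $t_{ij}=t_{ji}\ge0$, $0\le i,j\le I$, satisfy $t_{ii}=0$ and $t_{ij}\le\max\{t_{il},t_{lj}\}$, and let $T>\max t_{ij}$. We form a tree $\cT$ from $\{0,\dots,I\}\times[0,T]$ by identifying $(i,t)$ with $(j,t)$ when $t\ge t_{ij}$. The points $(0,t)$ form the \emph{trunk}, and $o=(0,0)$. For $z=(i,t)$ we set
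\[
t(z)=t,\qquad s(z)=\max\{t,t_{i0}\}.
\]
Thus $t(z)$ is the height of $z$, and $s(z)$ is the height at which the upward path from $z$ reaches the trunk. All leaves have height zero. Put $v(z)=v_0$ on the trunk and $v(z)=2\xi$ elsewhere.

A \emph{weighted tree} consists of such a tree, a continuous map $X:\cT\to\cC$, a finite set of vertices of height less than $T$ that contains all leaves and branch points, and real numbers $m_{z,a}$ attached to the vertices. Write $\Phi_z=\sum_am_{z,a}w_a$, and let $q(z)$ be the sum of the $\Phi_{z'}$ over the vertices at or below $z$. We require:
\begin{enumerate}
\item[(T1)] The upward derivative of $X$ along each edge is $v-q$.
\item[(T2)] $m_{z,a}=0$ unless $w_a\cdot X(z)=0$, and $m_{z,a}\ge0$ if $t(z)>0$.
\item[(T3)] Let $P=\frac12|q|^2-v\cdot q$. At a vertex of positive height, the value of $P$ on the edge above is the sum of its values on the edges immediately below.
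\end{enumerate}
On the top edge we have $X=c+t(v_0-\Phi)$, where $\Phi=\sum_z\Phi_z$. We call $(\Phi,c)$ the \emph{data} of the tree. A \emph{contact point} is a point $z$ with $X(z)\in\partial\cC$.

The next lemma takes the place of mass quantization.

\begin{lemma}\label{sard}
Every weighted tree satisfies
\begin{equation}\label{virial}
X(o)=c-\sum_zs(z)\Phi_z,\qquad c\cdot\Phi=2\sum_{z,a}m_{z,a}\big(N_as(z)+t(z)\big).
\end{equation}
Moreover, let $\tau>0$. For almost every $\zeta\in\R^r$, only countably many $\Phi$ occur among the data of weighted trees with $c+\tau(v_0-\Phi)=\zeta$.
\end{lemma}

\begin{proof}
The first identity is (T1) integrated along the trunk. Now attach arbitrary vectors $\psi_z$ to the vertices. Let $\psi$ be their sum, and $\psi_E$ the sum of those below the edge $E$, whose length is $|E|$. Summation by parts gives
\begin{equation}\label{parts}
\sum_z\psi_z\cdot X(z)=\psi\cdot\big(c+T(v_0-\Phi)\big)+\sum_E|E|\,\psi_E\cdot(q_E-v_E).
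\end{equation}
By (T3), the sum of $P_E$ over the edges crossing a given height equals the value $P_{\rm top}$ on the top edge. Thus
\begin{equation}\label{level}
\sum_E|E|P_E=TP_{\rm top}.
\end{equation}
Take $\psi_z=\Phi_z$. The left side of \eqref{parts} vanishes by (T2). Since $q\cdot(q-v)=2P+v\cdot q$, we obtain
\[
c\cdot\Phi=Tv_0\cdot\Phi-\sum_E|E|\,v_E\cdot q_E=2\sum_z\Phi_z\cdot\big(s(z)\nu+t(z)\xi\big),
\]
which is the second identity.

Next fix the combinatorial type of the tree, its trunk, and the set of pairs $(z,a)$ with $m_{z,a}\ne0$. There are countably many choices. For each choice, the admissible heights, masses, and vectors $c$ form a semialgebraic set, which is a finite union of smooth semialgebraic manifolds. Let a dot denote differentiation along a tangent vector to one of them, and take $\psi_z=\dot\Phi_z$ in \eqref{parts}. The left side again vanishes by (T2). Since $\dot P_E=\dot q_E\cdot(q_E-v_E)$, we get
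\[
0=c\cdot\dot\Phi-T\dot P_{\rm top}+\sum_E|E|\dot P_E .
\]
The numbers $\dot P_E$ satisfy the linear relations (T3), and hence also \eqref{level}. Therefore $c\cdot\mathrm d\Phi=0$ on the manifold, and so $\sum_i\mathrm dc_i\wedge\mathrm d\Phi_i=0$. The differential of the map to $(\Phi,c)\in\R^{2r}$ thus has isotropic range, and its rank is at most $r$. The image of this map is a semialgebraic set of dimension at most $r$. The map $(\Phi,c)\mapsto c+\tau(v_0-\Phi)$ from such a set to $\R^r$ has finite fibers outside a set of dimension less than $r$. Taking the countable union finishes the proof.
\end{proof}

\begin{lemma}\label{height}
Let $N_1\ge1$, and let $z$ be a contact point off the trunk. There is $C$, depending only on the weights, such that
\begin{enumerate}
\item[(a)] if $m_{z',a}=0$ for all vertices $z'$ and all $a\ne1$, then $s(z)\le C\,c\cdot\Phi$;
\item[(b)] if (B) holds, then $s(z)\le C|c|(1+|\Phi|)$.
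\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $w_a\cdot X(z)=0$. Since $w_a\cdot X\le0$ just above $z$, (T1) gives
\begin{equation}\label{two}
w_a\cdot q(z)\ge2 .
\end{equation}
Apply this at a leaf $z'\ne o$, and let $\cS=\{a:w_a\cdot X(z')=0\}$. We find $\sum_{b\in\cS}(w_a\cdot w_b)m_{z',b}\ge2$ for $a\in\cS$. In case (a) this gives $m_{z',1}\ge0$. In case (b) it gives $m_{z',b}\ge0$ for all $b$, because a positive definite matrix with nonpositive off-diagonal entries has a nonnegative inverse. Hence all masses except those at $o$ are nonnegative, and $s(o)=t(o)=0$.

Set $y_a=\sum_{z'}m_{z',a}s(z')\ge0$. All vertices at or below $z$ have the same value of $s$ as $z$, so \eqref{two} gives $s(z)\le C\sum_ay_a$. By \eqref{virial}, $2y_1\le c\cdot\Phi$. This proves (a).

In case (b), the inequality $w_a\cdot X(o)\le0$ and \eqref{virial} give
\[
\sum_{b\ne a}|w_a\cdot w_b|\,y_b\le|w_a|^2y_a-w_a\cdot c .
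\]
By irreducibility, the bound on $y_1$ propagates to every $y_b$.
\end{proof}

\subsection{A truncated problem and its logarithmic limit}

We replace the points $p_{a,l}$ in $h_a$ by $\theta p_{a,l}$, where $\theta\in[0,1]$. Fix $\tau\ge1$. For a large parameter $L$, put
\[
R_j=\re^{(\tau+j)L},\qquad j=0,1,2,3.
\]
For $R\ge R_3$ and $\zeta\in\R^r$ we consider the equation
\begin{equation}\label{trunc}
U(x)=L(\zeta-\tau v_0)-\int_{B_R}\ln\frac{|x-y|}{\max\{R_0,|y|\}}\,g(y)\ud y,\qquad g=\frac1{2\pi}\sum_af_aw_a .
\end{equation}
A solution satisfies \eqref{sys} in the disk $B_R=B(0,R)$, and its mean over $|x|=R_0$ is $L(\zeta-\tau v_0)$. We regard $\rho$ and $g$ as zero outside $\overline B_R$. In this subsection we assume
\begin{equation}\label{bounds}
\max\rho\le\Lambda,\qquad \int\rho\le\Lambda .
\end{equation}
Then $|g|\le C(\Lambda)\rho$ and $|\nabla U|\le C(\Lambda)$. Let $R_*=1+4\max|p_{a,l}|$.

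\begin{lemma}\label{mass}
There is $\vep_0=\vep_0(\Lambda)>0$ with the following property. Suppose that $|y|\ge R_*$, that $\varrho=\rho(y)^{-1/2}\le|y|/4$, and that $\rho\le4\rho(y)$ in $B(y,2\varrho)$. Then $\int_{B(y,\varrho)}\rho\ge\vep_0$.
\end{lemma}

\begin{proof}
Split the integral for $\nabla U$ into the parts inside and outside $B(y,2\varrho)$. This gives $|\nabla U|\le C/\varrho$ in $B(y,\varrho)$. The same bound holds for $\nabla\ln h_a$. Hence $\rho\ge\rho(y)/C$ on $B(y,\varrho)\cap B_R$, a set of area at least $\varrho^2/C$.
\end{proof}

We also need a Pohozaev identity. Let $F=\rho-\frac12|\mu|^2$. Then $\nabla F=\sum f_a\nabla\ln\rho_a$ and $2F=2\sum f_a+|\mu|^2$. Integrate $(x-y)\cdot\nabla F$ over $B=B(y,\varrho)\subset B_R$ and use \eqref{trunc}. With $q=\int_Bg$, symmetrization of the double integral over $B\times B$ gives
\begin{multline}\label{poh}
\frac12|q|^2-2\xi\cdot q-\frac1{2\pi}\sum_a\int_Bf_a\,(x-y)\cdot\nabla\ln h_a\\
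=\frac1{2\pi}\int_B|\mu|^2-\frac\varrho{2\pi}\int_{\partial B}F-\int_B\int_{B_R\setminus B}g(x)\cdot g(x')\,\frac{(x-y)\cdot(x-x')}{|x-x'|^2}\ud x'\ud x .
\end{multline}
If $y=0$, the left side equals $\frac12|q|^2-v_0\cdot q-V(B)$, where
\begin{equation}\label{V}
V(B)=\frac1\pi\sum_{a,l}\int_Bf_a\,\frac{\theta p_{a,l}\cdot(x-\theta p_{a,l})}{|x-\theta p_{a,l}|^2}\ud x .
\end{equation}

From now on we often consider sequences of solutions with $L\to\infty$, along which $R$ and $\theta$ vary arbitrarily. We omit the index and pass to subsequences freely.

\begin{proposition}\label{tree}
Consider a sequence of solutions of \eqref{trunc} with $L\to\infty$ and $\zeta$ convergent. Assume \eqref{bounds}, and assume that either $\int_{|x|>R_0}\rho<\vep_0$ or $|x|^2\rho$ is uniformly bounded. Then, along a subsequence, there are points $x^0=0,x^1,\dots,x^I\in\overline B_{2R_0}$, and a weighted tree of height $\tau+2$ with $t_{ij}=\lim L^{-1}\ln^+|x^i-x^j|$, with the following properties.
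\begin{enumerate}
\item[(i)] Let $d(x)=\max\{1,\min_i|x-x^i|\}$. Then $d^2\rho+d|\nabla U|\le C$ in $B_R$.
\item[(ii)] $X(0,\tau)=\lim\zeta$. If $(0,t)$ lies in the interior of an edge, the integral of $g$ over $B(0,\re^{tL})$ tends to $q(0,t)$, and the last two terms of \eqref{poh} for this disk tend to zero.
\item[(iii)] For $|x|\le R_2$, let $\pi(x)=(i,L^{-1}\ln d(x))$, where $x^i$ is nearest to $x$. Then, uniformly in $x$,
\begin{equation}\label{amp}
s(\pi(x))=L^{-1}\ln^+|x|+o(1),\qquad d^2\rho_a(x)\le\exp\big(L\,w_a\cdot X(\pi(x))+o(L)\big).
\end{equation}
\item[(iv)] For $i\ge1$ we have $|x^i|^2\rho(x^i)\to\infty$, and some contact point has $s=t_{i0}$. If the functions $\rho$ are radial, then $I=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Selection of the points.} We use a standard procedure; compare \cite{LWZ}. Start with $x^0=0$, and define $d$ by the points chosen so far. If $\max d^2\rho\to\infty$ along a subsequence, let the next point $x^j$ be a maximum point, and put $\varrho_j=\rho(x^j)^{-1/2}$. Then $d(x^j)\to\infty$, $\varrho_j=o(d(x^j))$, and $\rho\le4\rho(x^j)$ in $B(x^j,d(x^j)/2)$. Also $|x^j|\ge d(x^j)$. By Lemma \ref{mass}, the disk $B(x^j,\varrho_j)$ has mass at least $\vep_0$.

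These disks are disjoint. Indeed, for $1\le i<j$ we have $\varrho_j=o(|x^i-x^j|)$, while $|x^i-x^j|\le2\varrho_i$ would give $d^2\rho(x^j)\le16$. So the procedure stops, and then $d^2\rho\le C$. The hypothesis gives $|x^j|\le2R_0$. If $\rho$ is radial, no point is selected, since rotated copies of its disk would carry unbounded mass. Splitting the integral for $\nabla U(x)$ at distance $d(x)/2$ from $x$ gives $|\nabla U|\le C/d$.

\emph{The map $X$.} Let $\overline U(y,\varrho)$ be the mean of $U$ over $\partial B(y,\varrho)$. It is given by \eqref{trunc} with the distance from $x$ replaced by the maximum of $\varrho$ and the distance from $y$. Its derivative in $\ln\varrho$ is $-\int_{B(y,\varrho)}g$, which is bounded. The same formula, together with $d^2\rho\le C$, shows that
\[
|\overline U(y,\varrho)-\overline U(y',\varrho)|\le C\ \text{ if }|y-y'|\le\varrho,\qquad |U(x)-\overline U(x^i,d(x))|\le C\ \text{ if $x^i$ is nearest to }x .
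\]
Hence the functions $L^{-1}\overline U(x^i,\re^{tL})$ converge uniformly and define a Lipschitz function $\widehat U$ on $\cT$. Put $X=\widehat U+2s\nu+2t\xi$. Then $X(0,\tau)=\lim\zeta$.

The first part of \eqref{amp} holds because $\max\{d(x),|x^i|\}$ is comparable to $\max\{1,|x|\}$. The second follows, with equality when $|x|\ge R_*$. Every point of $\cT$ is a limit of points $\pi(x)$ with $|x|\ge R_*$. Since $d^2\rho\le C$, we conclude that $X(\cT)\subset\cC$.

\emph{The masses.} Push the measures $\rho_a\ud x/2\pi$ and $f_a\ud x/2\pi$ on $B_{R_2}$ forward to $\cT$, and let $\widetilde m_a$ and $m_a$ be their weak limits. Since $\int_{B_{R_2}}d^{-2}=O(L)$, it follows from \eqref{amp} that both are supported in $\{w_a\cdot X=0\}$. The mass in $B(x^i,\varrho_i)$ therefore produces the contact point in (iv). At positive heights $\rho\to0$, so there $m_a=\widetilde m_a\ge0$.

Let $q(z)$ be the integral of $\sum w_am_a$ over the points at or below $z$. Call $z=(i,t)$ good if $0<t<\tau+2$ and $z$ is neither a branch point nor an atom of any $\widetilde m_a$. Only countably many points are not good. For good $z$, put $\varrho=\re^{tL}$ and $B=B(x^i,\varrho)$, taking $i=0$ on the trunk. The annulus $\re^{-\epsilon L}\varrho<|x-x^i|<\re^{\epsilon L}\varrho$ has arbitrarily small limiting mass when $\epsilon$ is small, and on it $d(x)$ is comparable to $|x-x^i|$. Hence $\int_Bg\to q(z)$, and the upward derivative of $X$ is $v-q$.

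\emph{The Pohozaev relation.} Apply \eqref{poh} to this disk $B$. By (i), each $\ln\rho_a$ has bounded oscillation on $\varrho/2<|x-x^i|<2\varrho$. So the boundary term is bounded by a multiple of the mass of this annulus, and tends to zero. By (i) and \eqref{bounds}, the double integral is at most $C\int_B\rho\,|x-x^i|/\varrho$, which also tends to zero. Off the trunk, $\varrho=o(|x^i|)$, so the term containing $\ln h_a$ tends to zero. On the trunk, $V(B)$ has a limit that does not depend on $t>0$. Finally, the integral of $|\mu|^2$ over $\{d>\re^{\epsilon L}\}$ tends to zero for each $\epsilon>0$.

Consequently there are constants attached to the leaves such that, at each good point $z$, the quantity $P=\frac12|q|^2-v\cdot q$ is the sum of the constants below $z$. This is (T3). It also shows that $|X'|^2=|v|^2+2P$ is constant along any segment without branch points. By Lemma \ref{elastic}, $X$ has finitely many corners. Since $\xi\cdot X''=-\sum m_a$ on such a segment and $m_a\ge0$ there, all the $m_a$ are finite sums of atoms. We take these atoms, the leaves, and the branch points as vertices.
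\end{proof}

The following lemma identifies the behavior at infinity of the solutions that we shall construct.

\begin{lemma}\label{decay}
Let $U$ solve \eqref{trunc} with $R=\infty$. If $\rho\in L^1$ and $(1+|x|^2)\rho$ is bounded, then \eqref{nontop} holds.
\end{lemma}

\begin{proof}
We have $U(x)-\overline U(0,|x|)=\int\ln(\max\{|x|,|y|\}/|x-y|)\,g(y)\ud y$. This tends to zero at infinity. Indeed, outside $B(x,|x|/2)$ we use dominated convergence, and inside it $|x|^2g$ is bounded and $\int|g|\to0$. Put
\[
Z(t)=\overline U(0,\re^t)+tv_0,\qquad \ell_a=w_a\cdot Z,\qquad m_a(t)=\frac1{2\pi}\int_{|x|>\re^t}f_a,\qquad \Phi=\int g .
\]
Then $-m_a'=(1+o(1))\re^{\ell_a}$ and $Z'=v_0-\Phi+\sum m_aw_a$. Integrability gives $w_a\cdot(v_0-\Phi)\le0$. Let $\cS$ be the set of indices with equality. For $a\notin\cS$, the function $m_a$ decays exponentially.

Suppose that $\cS\neq\emptyset$. Put $\psi=\sum_\cS m_aw_a$ and $m=\sum_\cS m_a=\xi\cdot\psi$, and let $H=\frac12|\psi|^2+\sum_\cS\re^{\ell_a}$. For some $\kappa>0$,
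\[
H'=\sum_{\cS}(m_a'+\re^{\ell_a})\,w_a\cdot\psi+O(\re^{-\kappa t})=o(m|m'|)+O(\re^{-\kappa t}).
\]
Since $\liminf H=0$, integration gives $H=o(m^2)+O(\re^{-\kappa t})$. As $H\ge m^2/C$, the function $m$ decays exponentially. Then $\ell_a$ has a finite limit for $a\in\cS$, which contradicts integrability. Hence $\cS=\emptyset$, $Z=t(v_0-\Phi)+O(1)$, and \eqref{nontop} follows.
\end{proof}

\subsection{Radial solutions}

Let $\theta=0$. If only the first weight is kept, \eqref{sys} reduces to \eqref{scalar} for $\ln(|w_1|^2\rho_1)$. Take the initial value $w_1\cdot U(0)=\chi$. By (R1), there is $\chi_\infty$ such that this scalar solution is entire with finite mass precisely when $\chi<\chi_\infty$. Its flux $\sigma(\chi)=\frac1{2\pi}\int f_1$ is an increasing homeomorphism from $(-\infty,\chi_\infty)$ onto $(\sigma_0,\infty)$.

For $(Y,\chi)\in\cF\times(-\infty,\chi_\infty)$, let $U$ be the radial solution of the full system with
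\begin{equation}\label{ivp}
U(0)=LY+\chi\,w_1/|w_1|^2,
\end{equation}
and put $Z(t)=U(\re^t)+tv_0$. The next lemma allows $N_1=0$.

\begin{lemma}\label{radial}
Let $(Y,\chi)$ range over a compact subset of $\cF\times(-\infty,\chi_\infty)$. For large $L$ the solution is entire, and $\max\rho$, $\int\rho$, and $\sup|x|^2\rho$ are bounded uniformly. If $L\to\infty$ and $(Y,\chi)\to(\bar Y,\bar\chi)$, then $Z(tL)/L\to X^{\bar Y,\sigma(\bar\chi)}(t)$ on any interval $[0,T]$ on which this trajectory is regular.
\end{lemma}

\begin{proof}
It suffices to treat such a sequence. On compact sets, $\rho_a\to0$ for $a\neq1$, and $U-LY$ converges in $C^1$ to the scalar solution with parameter $\bar\chi$. We have $Z''=-\re^{2t}\sum f_aw_a$, and the energy $H=\frac12|Z'|^2+\re^{2t}F$ satisfies $H'=\re^{2t}|\mu|^2$. As long as $\rho$ is small, it follows that
\[
\re^{2t}\rho\le2H,\qquad H'\le C\re^{-2t}H^2 .
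\]
The energy of the scalar solution is bounded by some $H_0$. Fix a large $t_0$. For large $L$ we have $H(t_0)\le H_0+1$. By continuation, $H\le H_0+2$ and $\rho$ stays small for all $t\ge t_0$. Thus $U$ is entire, and $|x|^2\rho$ and $Z'$ are bounded. Since $-\xi\cdot Z''\ge\frac12\re^{2t}\rho$ for $t\ge t_0$, the mass is bounded too.

Proposition \ref{tree} now applies, for any $\tau$, with $\zeta=Z(\tau L)/L$. The tree is its trunk, $X(t)=\lim Z(tL)/L$, and $X(0)=\bar Y$. For small $\epsilon>0$, the mass of the fields $a\ne1$ in $B(0,\re^{\epsilon L})$ tends to zero. Since $\sigma(\bar\chi)>\sigma_0$, we have $w_1\cdot Z'(t_0)<-2$ if $t_0$ is large. Therefore $w_1\cdot Z'\le-1$ on $[t_0,\epsilon L]$. The mass of $\rho_1$ in this range is then at most $2\pi\re^{w_1\cdot Z(t_0)}$, whose limit is arbitrarily small for large $t_0$. Hence $X'(0+)=v_0-\sigma(\bar\chi)w_1$, and Lemma \ref{elastic} finishes the proof.
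\end{proof}

\subsection{A priori estimates}

Fix a regular trajectory $X^*=X^{Y^*,\sigma^*}$, with $\sigma^*=\sigma(\chi^*)$. In case (A) we take it non-resonant. In case (B) it exists by Lemma \ref{regular}. Write its final ray as $c^*+t(v_0-\Phi^*)$. Apart from its initial point, this ray lies in the interior of $\cC$, and
\begin{equation}\label{final}
w_a\cdot(v_0-\Phi^*)\le0\quad\text{for all }a .
\end{equation}
We choose constants in the following order.

\begin{enumerate}
\item $\Lambda$ exceeds the bounds of Lemma \ref{radial} for a fixed neighborhood of $(Y^*,\chi^*)$, the constants $C_0,C_1$ of Step 4 below, and all the numbers $2\gamma^2/|w_a|^2$, where $\gamma$ is an exponent of $X^*$. Let $\Lambda'$ bound the speed of $X^*$ and the speeds in all limit trees arising under \eqref{bounds}.
\item $\tau\geq1$ exceeds the last reflection time of $X^*$. In case (B), it also exceeds the bound of Lemma \ref{height}(b) for $|c-c^*|\le1$ and $|\Phi-\Phi^*|\le1$.
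\item $\cB$ is a small closed ball about $(Y^*,\chi^*)$, on which the trajectories $X^{Y,\sigma(\chi)}$ meet the same sequence of walls as $X^*$ before time $\tau$, and no wall during $[\tau,\tau+2]$.
\item $\delta>0$ is so small that $3\delta$ is less than $1$ and less than the first reflection time, and that $w_a\cdot X<0$ whenever $a\ne1$ and $|X-Y^*|\le4\Lambda'\delta$.
\item $\vep<\min\{1,\vep_0(\Lambda)\}$ is small, and then $\eta_1>0$ is small relative to all previous choices.
\end{enumerate}

On $\cB$ we have, with a fixed orthogonal matrix $A$,
\[
\Psi_\infty(Y,\chi):=X^{Y,\sigma(\chi)}(\tau)=A\big(Y+\tau v_0-\tau\sigma(\chi)w_1\big).
\]
This map is a homeomorphism onto a neighborhood of $X^*(\tau)$. We fix $\zeta$ satisfying the conclusion of Lemma \ref{sard}. We take it so close to $X^*(\tau)$ that $|\zeta-X^*(\tau)|<\eta_1$, and that the trajectory given by $\Psi_\infty^{-1}(\zeta)$ has velocity within $\eta_1$ of $v_0-\Phi^*$ at time $\tau$. By Lemma \ref{sard}, we can then choose $\eta\in(\eta_1,2\eta_1)$ such that
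\begin{equation}\label{gap}
\text{no weighted tree has }\ c+\tau(v_0-\Phi)=\zeta\ \text{ and }\ |\Phi-\Phi^*|=\eta .
\end{equation}

Let $\cO_\theta\subset C(\overline B_R,\R^r)$ be the open set defined by
\begin{equation}\label{O1}
\max\rho<\Lambda,\qquad\int\rho<\Lambda,\qquad\int_{|x|>R_0}\rho<\vep,\qquad\Big|\int_{B_{R_1}}g-\Phi^*\Big|<\eta,
\end{equation}
and, in case (A) only, by the further condition
\begin{equation}\label{O2}
|x|^2\rho(x)<\Lambda\qquad\text{for }\re^{\delta L}\le|x|\le R_1 .
\end{equation}

\begin{proposition}\label{apriori}
If $L$ is sufficiently large, then \eqref{trunc} has no solution that satisfies the non-strict forms of these conditions and lies outside $\cO_\theta$, for any $R\ge R_3$ and $\theta\in[0,1]$.
\end{proposition}

\begin{proof}
Take a sequence of solutions satisfying the non-strict conditions, with $L\to\infty$, and apply Proposition \ref{tree}. We show that all the inequalities are eventually strict.

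\emph{Step 1: the flux.} No branch point lies above height $\tau$. For $\tau<t<\tau+2$ we have $|q(0,t)-\Phi^*|\le\eta+C\vep$, and $X(0,\tau)=\zeta$. Since $\vep$ and $\eta_1$ are small, $X(0,t)$ is close to $X^*(t)$ for $\tau\le t\le\tau+2$, and so lies in the interior of $\cC$. There is no mass at these points. Thus $\int_{B_{R_1}}g\to\Phi$ and $c+\tau(v_0-\Phi)=\zeta$. By \eqref{gap},
\[
|\Phi-\Phi^*|<\eta .
\]
Also $|c-c^*|\le(1+\tau)\eta$.

\emph{Step 2: contact points off the trunk.} In case (B), all of them have $s<\tau$, by the choice of $\tau$.

In case (A), condition \eqref{O2} and Proposition \ref{tree}(iv) give $|x^i|<\re^{\delta L}$. So no branch point lies above height $\delta$. By Lemma \ref{elastic}, we can trace $X$ backward from time $\tau$ to time $\delta$ as a billiard trajectory close to $X^*$. Its exponents are close to those of $X^*$, and
\begin{equation}\label{first}
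X(0,t)=c'+tv'\ \text{ on }[\delta,2\delta],\qquad c'=Y^*+O(\eta),\quad v'=v_0-\sigma^*w_1+O(\eta).
\end{equation}
By the choice of $\delta$, we have $w_a\cdot X<0$ for $a\ne1$ everywhere below $(0,2\delta)$. This part of $\cT$ is therefore a weighted tree that carries only the first field. Its data are $(\sigma w_1,c')$, with $\sigma=\sigma^*+O(\eta)$. Since $w_1\cdot Y^*=0$, Lemma \ref{height}(a) shows that contact points off the trunk have $s=O(\eta)<\delta$. The point $(0,\delta)$ is not a contact point either. By Proposition \ref{tree}(iv), all $t_{i0}<\delta$.

\emph{Step 3: the exterior mass.} By Steps 1 and 2, the compact set $\{s\ge\tau\}$ contains no contact point. By \eqref{amp}, the mass in $R_0\le|x|\le R_2$ tends to zero. Let
\[
m=\int_{|x|>R_1}\rho,\qquad\psi=\int_{|x|>R_1}g .
\]
In this region $\rho\le C|x|^{-2}\to0$. Hence $\frac12\rho_a\le f_a\le2\rho_a$ and $F\ge0$ there, and the contributions of this region to $\int|\mu|^2$ and to $V$ tend to zero. Subtract \eqref{poh} for $B_{R_1}$ from \eqref{poh} for $B_R$. For the latter disk the double integral is absent, and the boundary term has a sign. We obtain
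\[
\tfrac12|\psi|^2\le(v_0-\Phi)\cdot\psi+o(1).
\]
Now $\xi\cdot\psi\ge m/4\pi$, and $(v_0-\Phi)\cdot w_a\le|w_a|\eta$ by \eqref{final}. Therefore $m^2\le C\eta m+o(1)$, and $\limsup m\le C\eta<\vep$.

\emph{Step 4: the maximum and the total mass.} We have $\Delta\rho_a\ge\rho_a\,w_a\cdot\Delta U$ and $\sum\rho_a\,w_a\cdot\mu=|\mu|^2$. The Cauchy--Schwarz inequality gives
\[
\Delta\rho\ge\mu\cdot\Delta U=\sum_a\rho_a(w_a\cdot\mu)^2-|\mu|^2\ge|\mu|^2\Big(\frac{|\mu|^2}{\rho}-1\Big)\ge|\mu|^2\Big(\frac{\rho}{|\xi|^2}-1\Big)
\]
wherever $\rho>0$. Since $\rho\to0$ on $\partial B_R$, we get $\rho\le C_0:=|\xi|^2$.

It follows from \eqref{V} that $|V(B_{R_1})|\le C(\int\rho)^{1/2}$, with $C$ independent of $\Lambda$. We use $\rho=2\pi\xi\cdot g+|\mu|^2$, the identity \eqref{poh} on $B_{R_1}$, and $|\Phi|\le|\Phi^*|+1$. They give $\int\rho\le C+C(\int\rho)^{1/2}$. Thus $\int\rho\le C_1$, where $C_1$ depends only on the weights, the vortices, and $\Phi^*$.

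\emph{Step 5: the condition \eqref{O2}.} In case (A), suppose that equality holds at points $y$. Since all $t_{i0}<\delta$, the function $d$ is comparable to $|x|$ for $|x|\ge\re^{\delta L}$. By \eqref{amp}, $L^{-1}\ln|y|$ tends to a time $\bar t$ at which $X$ is reflected in a single wall $a$. Let $\bar\gamma$ be the exponent. By Step 2, $\bar\gamma\notin\mathbb Z$ and $2\bar\gamma^2/|w_a|^2<\Lambda$. The other fields are exponentially small at heights near $\bar t$.

By Proposition \ref{tree}(i), the functions $\ln(|y|^2\rho_a(|y|x))$ converge in $C^1_{\rm loc}(\R^2\setminus\{0\})$ to a function $\widetilde u$ with
\[
-\Delta\widetilde u=|w_a|^2\re^{\widetilde u},\qquad\re^{\widetilde u}\in L^1,\qquad|\nabla\widetilde u|\le C/|x|,\qquad\max_{|x|=1}\re^{\widetilde u}=\Lambda .
\]
The mean $\varphi(t)$ of $\widetilde u+2t$ over $|x|=\re^t$ is concave and Lipschitz, and $\re^\varphi$ is integrable. So $\varphi'(-\infty)=2\gamma$ for some $\gamma>0$, and $\widetilde u=2(\gamma-1)\ln|x|+O(1)$ at the origin.

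We claim that $\gamma=\bar\gamma$. Let $\ell(t)$ be the mean of $\ln\rho_a+2t$ over $|x|=\re^t$. Fix a small $\epsilon>0$ and a large $t_0$, and consider the interval $[(\bar t-\epsilon)L,\ \ln|y|-t_0]$. At its endpoints, $\ell'$ tends to $2\bar\gamma$ and to $\varphi'(-t_0)$, respectively. On this interval $\ell'$ is nonincreasing up to $o(1)$, so $\ell'\ge\gamma$. Its total change is thus at most $C\int\re^\ell+o(1)\le C\re^{\varphi(-t_0)}/\gamma+o(1)$. Letting $t_0\to\infty$ proves the claim.

Now (R2) gives $\Lambda\le2\bar\gamma^2/|w_a|^2$, which is a contradiction.
\end{proof}

\subsection{The degree and the passage to the full plane}

Write \eqref{trunc} as $U=G_\theta(U)$. For fixed $L$ and $R$, this is a continuous homotopy with relatively compact image on the set where $\rho\le\Lambda$. We may therefore intersect $\cO_\theta$ with a large ball without affecting the solutions. By Proposition \ref{apriori}, $\deg(\mathrm{Id}-G_\theta,\cO_\theta,0)$ is independent of $\theta$ for large $L$. At $\theta=0$ the problem is invariant under rotations. By (R3), the degree can be computed among radial functions.

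Let $\Psi_L(Y,\chi)=Z(\tau L)/L$ for the solution of \eqref{ivp}. By Lemma \ref{radial}, $\Psi_L\to\Psi_\infty$ uniformly on $\cB$. Hence the Brouwer degree $\deg(\Psi_L,\cB,\zeta)$ is $\pm1$ for large $L$.

\begin{lemma}\label{match}
For large $L$ and all $R\ge R_3$, the radial solutions of \eqref{trunc} in $\cO_0$ are exactly the solutions of \eqref{ivp} with $(Y,\chi)\in\cB$ and $\Psi_L(Y,\chi)=\zeta$.
\end{lemma}

\begin{proof}
Take a sequence of solutions of the second kind with $L\to\infty$. They solve \eqref{trunc}, and $(Y,\chi)\to\Psi_\infty^{-1}(\zeta)$. The conditions involving $\Lambda$ hold by Lemma \ref{radial}. The flux condition holds by the choice of $\zeta$. The argument of Step 3 applies and gives the condition on the exterior mass. So these solutions eventually lie in $\cO_0$.

Conversely, take a sequence of radial solutions in $\cO_0$. By Proposition \ref{tree}, the tree is its trunk and $|x|^2\rho\le C$. Hence the derivation of \eqref{first} is valid in both cases (A) and (B). It gives $v'=v_0-\sigma w_1$, and $w_a\cdot X<0$ on $[0,2\delta]$ for $a\ne1$. Since $V=0$ when $\theta=0$, \eqref{poh} gives
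\[
\frac1{2\pi}\int|\mu|^2\to\frac12|w_1|^2\sigma(\sigma-\sigma_0)>0 .
\]
As $|x|^2\rho\le C$, the functions $\rho$ cannot tend to zero locally uniformly. The fields $a\ne1$ do tend to zero. Since $\nabla U$ and $\rho$ are bounded, $\chi=w_1\cdot U(0)$ is therefore bounded. Thus \eqref{ivp} holds with $Y\to\bar Y=X(o)\in\cF$ and $\chi\to\bar\chi$. The limiting scalar solution is entire with finite mass, so $\bar\chi<\chi_\infty$. By Lemma \ref{radial}, $X=\bar Y+t(v_0-\sigma(\bar\chi)w_1)$ on $[0,2\delta]$. Comparison with \eqref{first} shows that $(\bar Y,\bar\chi)$ lies in the interior of $\cB$, since $\eta_1$ is small.
\end{proof}

We now compare the two degrees. For fixed $L$ and $R$, a sufficiently small change of $\zeta$ preserves both of them and the correspondence in Lemma \ref{match}. So for this comparison we may take $\zeta$ to be a regular value of $\Psi_L$. At a radial solution, the derivative of $G_0$ on radial functions is $\mathcal V-\mathcal E\mathcal V$. Here
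\[
\mathcal V\phi(x)=-\int_{|y|<|x|}\ln\frac{|x|}{|y|}\,(\partial_Ug)(y)\,\phi(y)\ud y,
\]
and $\mathcal E$ maps a radial function to the constant given by its value at radius $R_0$. We have
\[
\mathrm{Id}-\mathcal V+\mathcal E\mathcal V=\big(\mathrm{Id}+\mathcal E\mathcal V(\mathrm{Id}-\mathcal V)^{-1}\big)(\mathrm{Id}-\mathcal V).
\]
The second factor has index $1$, because $\mathcal V$ is a Volterra operator. The index of the first is the sign of its determinant on the constants. There it equals $\mathcal E(\mathrm{Id}-\mathcal V)^{-1}$, which is the derivative of $U(R_0)$ with respect to $U(0)$. Up to a fixed orientation, the index of each solution is thus the sign of $\det D\Psi_L$. We conclude that
\[
\deg(\mathrm{Id}-G_1,\cO_1,0)=\pm1 .
\]

Hence, for each large $L$ and every $R\ge R_3$, equation \eqref{trunc} has a solution in $\cO_1$. It satisfies
\[
(|x|-2R_0)_+^2\,\rho(x)\le16 .
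\]
Otherwise Lemma \ref{mass}, applied at a maximum point of the left side, would give exterior mass at least $\vep_0$.

Fix $L$ and let $R\to\infty$. The gradients are bounded and the mean over $|x|=R_0$ is fixed, so a subsequence converges locally uniformly. The kernel in \eqref{trunc} tends to zero as $|y|\to\infty$, and the masses are bounded. The limit therefore solves \eqref{trunc} with $R=\infty$. It is a smooth solution of \eqref{sys}, and it is non-topological by Lemma \ref{decay}.

Finally, there are uncountably many admissible $\zeta$, so some integer $L$ works for uncountably many of them. The resulting solutions have different means over $|x|=R_0$. This proves Theorem \ref{th3}. \qed

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

If there are no vortices, Lemmas \ref{radial} and \ref{decay} already give uncountably many non-topological solutions. Note that $\cF\ne\emptyset$ both for a basis and for the weights \eqref{weights}. We may therefore assume that vortices are present.

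\subsection{Proof of Theorem \ref{th2}}

In case (i), the system splits into irreducible blocks. Blocks without vortices have just been treated, and Theorem \ref{th3}(B) applies to the others.

In the remaining cases, relabel so that $N_1\ge1$. In case (ii), we have $w_a\cdot(v_0-\sigma w_1)<0$ for all $a$ when $\sigma$ is large. The trajectory has no reflections, so (A) holds.

For (iii), note that every exponent has the form $\frac12(Aw_a)\cdot(v_0-\sigma w_1)$, where $A$ is a product of the reflections $w\mapsto w-2(w\cdot w_b)w_b/S_{bb}$. Each number $(Aw_a)\cdot w_{a'}$ is a rational function of the entries of $S$, whose denominator is a product of diagonal entries. If all entries are formally set equal to $1$, each reflection changes the coefficients of a vector by even integers, so the value of this function is odd. In particular it is not identically zero. Exclude the zero sets of these countably many functions. Then every possible exponent is a nonconstant affine function of $\sigma$, and for all but countably many $\sigma$ none of them is an integer. Lemma \ref{regular} now gives (A). \qed

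\subsection{Proof of Theorem \ref{th1}}

We use the weights \eqref{weights}, ordered so that $n_1=\max n_i\ge1$. Their inner products are
\[
|w_j^\pm|^2=\frac\alpha M+\beta=:|w|^2,\qquad w_j^+\cdot w_j^-=\frac\alpha M-\beta,\qquad w_i^\pm\cdot w_j^+=w_i^\pm\cdot w_j^-=\frac\alpha M\quad(i\ne j).
\]

\emph{Case 1: $\alpha>M\beta$.} Take $w_1^+$ as the first weight. All inner products are positive, so for large $\sigma$ there are no reflections. Thus (A) holds.

\emph{Case 2: $\alpha<M\beta$.} Again take $w_1^+$ as the first weight, and let $\sigma$ be large. For $j\ge2$, the numbers $w_j^\pm\cdot X'$ are negative at the start, and they decrease at each reflection in the walls of $w_1^\pm$. So the trajectory meets only the walls of $w_1^-$ and $w_1^+$, alternately.

Define $\vartheta\in(0,\pi/2)$ by $w_1^+\cdot w_1^-=-|w|^2\cos\vartheta$, and put $\gamma_0=\frac12\sigma|w|^2-N_1^+-1$. The successive exponents satisfy
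\[
\gamma_1=N_1^-+1+(\gamma_0+N_1^++1)\cos\vartheta,\qquad\gamma_{k+1}=2\gamma_k\cos\vartheta-\gamma_{k-1},
\]
and the reflections continue as long as these numbers are positive. Hence
\[
\gamma_k=\gamma_0\cos k\vartheta+\Gamma\sin k\vartheta,\qquad\Gamma\sin\vartheta=N_1^-+1+(N_1^++1)\cos\vartheta .
\]
For large $\sigma$, only the indices with $k\vartheta\le\pi/2$ occur, so the trajectory is regular. We choose $\sigma$ so that $\gamma_k\notin\mathbb Z$ whenever $k\vartheta<\pi/2$.

It remains to show that $\gamma_k=\Gamma$ is not an integer when $\vartheta=\pi/(2k)$ with $k\ge2$. If it were, the equation defining $\Gamma$ would give a quadratic equation over $\mathbb Q(\mathrm i)$ for $\re^{\mathrm i\vartheta}$. This is a primitive $4k$-th root of unity, and its degree over $\mathbb Q$ would be at most four. Hence $k=2$ or $k=3$. But in these two cases
\[
\Gamma=\sqrt2\,(N_1^-+1)+N_1^++1\qquad\text{and}\qquad\Gamma=2(N_1^-+1)+\sqrt3\,(N_1^++1),
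\]
respectively, and both numbers are irrational. Thus (A) holds.

\emph{Case 3: $\alpha=M\beta$.} If $M=1$, the two weights are orthogonal and Theorem \ref{th2}(i) applies. Let $M\ge2$. We now take $w_2^-$ as the first weight, which is allowed because $N_2^-\ge n_1\ge1$. Choose
\[
\sigma=\frac4{|w|^2}\Big(n-n_2+\frac32\Big)>\sigma_0,\qquad Y=-e_0+(1-\epsilon)e_1-e_2,
\]
with $\epsilon>0$ small. Call $\frac12w\cdot X'$ the rate of the weight $w$. At the start, $w_2^-$ has negative rate, $w_2^+$ has rate $n+n_2+1$, and $w_j^\pm$ has rate $n_2\pm n_j-\frac12$ for $j\ne2$. A reflection with exponent $\gamma$ in the wall of $w_i^\pm$ reverses the rate of that weight and leaves the rate of $w_i^\mp$ unchanged. It lowers all other rates by $\gamma$.

Since $\epsilon$ is small, the first reflection is in the wall of $w_1^+$, with exponent $n_1+n_2-\frac12$. Because $n_1$ is maximal, the only positive rate afterward is that of $w_2^+$, namely $n-n_1+\frac32$. After the reflection in this wall, no rate is positive. The trajectory is regular and neither exponent is an integer, so (A) holds.

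Theorem \ref{th3} now completes the proof. \qed

\section{Summary and comments}

We have shown that the equations \eqref{G1}--\eqref{G2} of the Gudnason model have non-topological solutions for every rank, all positive couplings, and all vortex points. Together with the topological solutions of \cite{HLTY}, this shows that every vortex distribution is realized both in the completely broken vacuum and in the unbroken one. The same method gives non-topological solutions of \eqref{Ksys} in arbitrary rank. In the competitive case it uses no classification of solutions of Liouville or Toda systems: the Pohozaev identity and Lemma \ref{sard} are enough.

Three questions are not settled here. First, for $r\ge3$, a null set of positive definite matrices that satisfy neither (i) nor (ii) is left out of Theorem \ref{th2}. Second, our solutions have fluxes near those of the chosen billiard trajectory, and we do not determine the full range of fluxes. Third, as in \cite{HLTY}, we have treated the diagonal reduction of the Gudnason model. The matrix master equations with a general moduli matrix would need a non-commutative version of the trees used here.

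\end{document}
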